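# Fermion Condensation and Sharp Quasiparticles in a Model with Finite Range Forces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fermion condensation, with and without pairing, is derived from a two-body lattice Hamiltonian of finite range $R$. Its exact free energy, entropy, pair correlations and one-particle spectral function approach those of the condensate, with errors bounded by powers of $1/R$ uniformly in the volume. In the normal state the spectral width at fixed temperature is $R^{-d/2}$ up to logarithms, and no two-body force of comparable range and strength can improve this exponent. Local density and spin exchange potentials, on which the original models were based, leave a nonzero width however long their range.

## 1. Introduction

Khodel and Shaginyan [1] predicted that a strongly momentum dependent interaction can pin a finite part of the quasiparticle spectrum to the chemical potential. This is Fermion condensation (FC). Nozières [2] obtained the plateau in the Hartree-Fock approximation for forces of infinite range, and objected that collisions would destroy it. Dukelsky, Khodel, Schuck and Shaginyan [3] gave the particle-hole and pairing channels separate couplings $V_1$ and $V_2$. From a BCS trial state they obtained a flat Bogoliubov spectrum and $T_c=V_2/4$. They also argued, by a Fermi liquid estimate, that the quasiparticle width is proportional to $T$, and that a finite range changes nothing essential.

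Later evidence for FC comes from solvable models of infinite range [4], from mean field theory for a generalized Hatsugai-Kohmoto model [5], from numerical work near van Hove points [6], and from random models with many flavors [7]. The claim of [3] that a condensate pairs even for repulsive $V_2$ is still maintained [8]. To our knowledge, none of this work controls the spectral function of a finite range Hamiltonian, which is what the objection of [2] concerns.

The closest rigorous work treats the Kac limit [9] and approximating Hamiltonians [10]. In particular, Bru, de Siqueira Pedra and Rodrigues Alves [11] prove convergence of pressures and equilibrium states for general attractive and repulsive Kac interactions. That some mean field thermodynamics emerges at long range is therefore expected. The new results here are bounds on the exact spectral function of a condensate, valid down to $T=0$, and lower bounds which show how sharp its quasiparticles can be.

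Sect. 2 introduces the model, states the main result and treats the pairing force. Sect. 3 completes the proof below and above $T_c$. Sect. 4 gives the lower bounds on the width, and Sect. 5 discusses the consequences.

## 2. Pairing and Fermion condensation at finite range

We consider spin-½ fermions on $\Lambda=(\mathbb Z/L\mathbb Z)^d$. The symbol $\int dk$ denotes the normalized sum over momenta, $\|g\|^2=\int|g_k|^2dk$, and $\hat g(y)=\int e^{-iky}g_k\,dk$. Put
$$H_0[g]=\sum_{k\sigma}g_k a^\dagger_{k\sigma}a_{k\sigma},\qquad a[g]=\sum_y\hat g(y)a_{y\uparrow}.$$
Spin up is understood when the spin index is omitted, and $a_0$ refers to the site $0$. Thus $[a_0,H_0[g]]=a[g]$. The bare band $\varepsilon^0_k$ is a real even trigonometric polynomial, $\xi^0=\varepsilon^0-\mu$, and $v_0=\max|\nabla\varepsilon^0|$.

Let $Q$ be a cube of $R^d$ sites. Let $r$ run over the $m=(2\ell+1)^d$ vectors with $|r|_\infty\le\ell$, and take $L>4(R+\ell)$. Define
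$$B_r(X)=\frac1{2R^d}\sum_{x\in X+Q}\sum_\sigma a^\dagger_{x\sigma}a_{x+r,\sigma},\qquad 
P_r(X)=\frac1{2R^d}\sum_{x\in X+Q}\big(a_{x\downarrow}a_{x+r,\uparrow}+a_{x+r,\downarrow}a_{x\uparrow}\big).$$
The Hamiltonian is
$$H=H_0[\xi^0]+V_1\sum_{X,r}B_r(X)^\dagger B_r(X)-V_2W,\qquad W=\sum_{X,r}P_r(X)^\dagger P_r(X).\tag{1}$$
It conserves particle number, momentum and spin. Its interaction has range at most $R+2\ell$ and does not depend on $\varepsilon^0$, $\mu$ or $T$. We assume $|V_2|\le V_1$ and $0<T=1/\beta\le V_1$.

We shall compare (1) with the condensate of [3], which we write as follows. For a pairing constant $v$, let $E_0(T,v)$ be the largest nonnegative root of $2E_0=v\tanh(\beta E_0/2)$. It vanishes if $v\le4T$. For real $x$ put $E=\max(|x|,E_0)$, $\Delta=\sqrt{E^2-x^2}$ and
$$n=\tfrac12\Big(1-\frac xE\tanh\frac{\beta E}2\Big),\qquad \kappa=\frac\Delta v,\qquad s=2\ln\Big(2\cosh\frac{\beta E}2\Big)-\beta E\tanh\frac{\beta E}2,$$
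$$\phi_{T,v}(x)=2xn-v\kappa^2-Ts=x-2T\ln\Big(2\cosh\frac{\beta E}{2}\Big)+\frac{\Delta^2}v.\tag{2}$$
Terms containing $\Delta$ are zero when $E_0=0$. The last expression is stationary in $\Delta$, so $\partial_v\phi=-\kappa^2$ and $\partial_T\phi=-s$.

Now take $v=V_2$. Since $n(x)$ is continuous and nonincreasing, the equation
$$\xi_k=\xi^0_k+V_1n(\xi_k)\tag{3}$$
has a unique solution. Setting $x=\xi_k$ defines $n_k,\kappa_k,E_k,\Delta_k,s_k$. Keeping this function $\xi_k$ fixed, put
$$\Phi(T',v)=\int\phi_{T',v}(\xi_k)\,dk,\qquad F_{FC}=\Phi(T,V_2)-V_1\|n\|^2,\qquad S_{FC}=\int s_k\,dk.$$

Below $T_c=\max(V_2,0)/4$, the energy $E_k=E_0$ is flat where $|\xi_k|<E_0$, and there $n_k=(\mu+V_2/2-\varepsilon^0_k)/(V_1+V_2)$. Above $T_c$ one has $\xi_k=T\ln[(1-n_k)/n_k]$. For $V_2\le0$ and $T\to0$ this gives the plateau $\xi_k=0$ on $0<\mu-\varepsilon^0_k<V_1$.

Let $\Pi$ be the orthogonal projection on the harmonics $e^{ikr}$ with $|r|_\infty\le\ell$. The small parameters are
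$$\delta=\|n-\Pi n\|+\|\kappa-\Pi\kappa\|^2,\qquad \eta=m^2/R^d,\qquad\lambda=\delta+\eta\ln(1/\eta).$$
We assume $\eta,\lambda\le1/4$.

By (3), $V_1n_k$ is a 1-Lipschitz function of $\xi^0_k$. For $E_0>0$ we also have $\kappa^2=[(E_0/V_2)^2-(n-\frac12)^2]_+$, so $\kappa$ is Hölder continuous with exponent ½. Jackson's theorem approximates a periodic function uniformly, by a polynomial of degree $\ell$, to within $C_d$ times its modulus of continuity at $1/\ell$. Hence $\delta\le C_dv_0/(V_1\ell)$. In particular, for all $T$, $\mu$, $V_2$ and $L$,
$$\ell=\lfloor R^{d/(2d+1)}\rfloor\quad\text{gives}\quad\lambda\le C(d,v_0/V_1)\,R^{-d/(2d+1)}\ln R.\tag{4}$$

Turning to exact quantities, let $\rho$ be the Gibbs state of $H$, with energies $\mathcal E_i$ and probabilities $p_i$. Let $F$ and $S$ be its free energy and entropy per site, $w=\langle W\rangle/|\Lambda|$, and $n^{\rm ex}_k=\langle a_k^\dagger a_k\rangle$. The spectral function is the probability measure
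$$A_k(d\omega)=\sum_{i,i'}(p_i+p_{i'})\,|\langle i'|a_k|i\rangle|^2\,\delta(\omega-\mathcal E_i+\mathcal E_{i'})\,d\omega.$$
Write $\langle\!\langle\,\cdot\,\rangle\!\rangle$ for the average with respect to $dk\,A_k(d\omega)$, and put
$$M_k=\int\omega\,A_k(d\omega),\qquad\Gamma^2=\langle\!\langle(\omega-\xi_k)^2\rangle\!\rangle.$$
The width $\Gamma$ counts line broadening, line shifts and incoherent weight together. Below, $C$ denotes numerical constants.

**Theorem 1.** *(i) At all temperatures $0<T\le V_1$,*
$$|F-F_{FC}|\le CV_1\lambda,\qquad T|S-S_{FC}|+|V_2|\,\big|w-\|\kappa\|^2\big|\le CV_1\sqrt\lambda,$$
$$\|M-\xi\|+V_1\|\Pi(n^{\rm ex}-n)\|\le CV_1\sqrt\lambda .$$
*If $V_2<0$, then $|V_2|w\le CV_1\lambda$.*

*(ii) If $T\le tT_c$ with $t<1$, then $\langle\!\langle(|\omega|-E_k)^2\rangle\!\rangle\le C_tV_1^2\sqrt\lambda$, where $C_t$ depends only on $t$.*

*(iii) If $T>T_c$, then $\Gamma^2\le CV_1^2\lambda/(1-T_c/T)$.*

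The bounds are uniform, so they persist as $L\to\infty$ and as $T\to0$. Throughout the proof we set $V_1=1$.

We begin with the equation of motion. Introduce
$$U=\sum_{X,r}\big(B_r(X)-\hat n(r)\big)^\dagger\big(B_r(X)-\hat n(r)\big)\ge0.$$
Expanding the square gives
$$H=H_0[\xi]-V_2W+U+H_0[\Pi n-n]-|\Lambda|\,\|\Pi n\|^2.\tag{5}$$
In norm, the last two terms equal $|\Lambda|\,(-\|n\|^2+O(\delta))$. Put $u=\langle U\rangle/|\Lambda|$ and $e=\langle H_0[\xi]\rangle/|\Lambda|$.

For odd operators define $(X,Y)=\langle\{X^\dagger,Y\}\rangle$ and $|X|_*^2=(X,X)$. The $a_y$ are orthonormal in this product. The map $\mathcal LX=[X,H]$ is self-adjoint, and $A_k$ is its spectral measure in the vector $a_k$. With $f(\omega)=(e^{\beta\omega}+1)^{-1}$ and $j=[a_0,H]-a[\xi]$, the eigenbasis of $H$ and momentum conservation give
$$\langle X^\dagger Y\rangle=(f(\mathcal L)X,Y),\qquad|j|_*=\Gamma,\qquad\sum_y|(a_y,j)|^2=\|M-\xi\|^2.\tag{6}$$

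**Lemma 1.** *In any translation invariant state,*
$$|[a_0,W]|_*^2\le w+C\eta,\qquad|[a_0,U]|_*^2\le u+C\eta,\qquad\sum_y|(a_y,[a_0,W])|^2\le C\eta^2.$$

*Proof.* Let $P^y_r$ and $B_r^y$ be the averages of $P_r(X)$ and $B_r(X)$ over the $R^d$ points $X$ with $y\in X+Q$. These operators have norm at most 1. Each mode occurs in at most two of their monomials, with coefficients at most $R^{-d}$. Their commutators with each other, with their adjoints, and with any single $a$ or $a^\dagger$ are therefore $O(R^{-d})$. Direct calculation gives
$$[a_0,W]=\sum_ra^\dagger_{r\downarrow}\bar P_r,\qquad\bar P_r=\tfrac12(P^0_r+P^r_{-r}),$$
$$[a_0,U]=\sum_ra_{r\uparrow}\bar B_r+O(mR^{-d}),\qquad\bar B_r=\tfrac12\big(B^r_{-r}+(B_r^0)^\dagger\big)-\hat n(r).$$

The anticommutator of the first sum with its adjoint has $m^2$ terms. Reordering each at a cost $O(R^{-d})$, we get
$$\sum_{r,r'}\bar P_{r'}^\dagger\{a^\dagger_{r\downarrow},a_{r'\downarrow}\}\bar P_r+O(\eta)=\sum_r\bar P_r^\dagger\bar P_r+O(\eta).$$
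By convexity of $Y\mapsto\langle Y^\dagger Y\rangle$ and translation invariance, the last sum has expectation at most $w$. The same steps apply to $U$, since $B^\dagger B$ and $BB^\dagger$ differ by $O(R^{-d})$.

Finally, $(a_y,[a_0,W])=\sum_r\langle a^\dagger_{r\downarrow}[\bar P_r,a^\dagger_{y\uparrow}]\rangle$. The commutator is a combination of $a_{y\pm r,\downarrow}$ with coefficients $O(R^{-d})$. Since $\sum_z|\langle a^\dagger_{r\downarrow}a_{z\downarrow}\rangle|^2\le1$, the $\ell^2$ norm in $y$ is $O(mR^{-d})$. ∎

The pairing force is handled by combining the Galitskii-Migdal sum rule [12] with concavity, in the spirit of the moment inequalities of [13]. For an inverse temperature $b$, the function
$$g(z)=\sqrt z\tanh\frac{b\sqrt z}2=\frac4b\sum_{i\ge0}\frac z{z+\omega_i^2},\qquad\omega_i=\frac{(2i+1)\pi}b,\tag{7}$$
is increasing and concave, and $\sqrt z\,g'(z)\le\tanh(b\sqrt z/2)$. For any $E_0\ge0$, put $E=\max(|\xi_k|,E_0)$ and $\Delta^2=E^2-\xi_k^2$. Then
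$$D=\big[g(E^2)+g'(E^2)(\omega^2-E^2)-g(\omega^2)\big]+\big[g'(E_0^2)-g'(E^2)\big](\omega-\xi_k)^2\ge0.\tag{8}$$
Equivalently,
$$D=g(E^2)-g'(E^2)\Delta^2-g(\omega^2)+2\xi_kg'(E^2)(\omega-\xi_k)+g'(E_0^2)(\omega-\xi_k)^2.$$

Consider the Gibbs state, at inverse temperature $b$, of any Hamiltonian with the symmetries of (1) for which $j=-v[a_0,W]+j'$. Summing over all modes, $\sum_\alpha a^\dagger_\alpha[a_\alpha,W]=2W$. Together with $\tanh(b\omega/2)=1-2f(\omega)$, this gives the sum rule
$$\langle\!\langle g(\omega^2)\rangle\!\rangle=\langle\!\langle\omega\rangle\!\rangle-e+2vw-2\langle a_0^\dagger j'\rangle.$$
Also $\|M-\xi\|\le C|v|\eta+|j'|_*$ by (6) and Lemma 1. Averaging $D$, we obtain
$$0\le\langle\!\langle D\rangle\!\rangle\le e-2vw-I(b)+g'(E_0^2)\,|j|_*^2+C|v|\eta+5|j'|_*,\tag{9}$$
where $I(b)=\int[\xi_k-g(E^2)+g'(E^2)\Delta^2]\,dk$.

**Lemma 2.** *For all $T>0$ and $v_1\ge0$, the free energy per site of $H_0[\xi]-v_1W$ is at least $\Phi(T,v_1)-Cv_1\eta\ln(1/\eta)$.*

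*Proof.* The case $v_1=0$ is the ideal gas. Otherwise we integrate (9) along a path in temperature and coupling, as in Hamilton-Jacobi treatments of mean field models [14].

Put $v_+=v_1/(1-\eta)$ and $E_0=E_0(T,v_+)$. For $0\le b\le\beta$ let
$$\tau_0(b)=\frac{b\tanh(bE_0/2)}{2E_0}\ \ \text{if }E_0>0,\qquad\tau_0(b)=\frac{b^2}{\beta v_+}\ \ \text{if }E_0=0.$$
In both cases
$$\tau_0(\beta)=\frac\beta{v_+},\qquad\tau_0(b)\ge\frac{b^2}{\beta v_+},\qquad g'(E_0^2)\le\tau_0'(b)\le\frac{2\tau_0(b)}b.$$
For $E_0>0$ these follow from the gap equation and the concavity of $\tanh$, and $g'(E_0^2)=\tau_0'$. For $E_0=0$ use $g'(0)=b/2$ and $\beta v_+\le4$.

Set $\tau=\tau_0+\eta\beta/v_1$ and $v(b)=b/\tau(b)$, so that $v(\beta)=v_1$. Let
$$\psi(b)=-|\Lambda|^{-1}\ln{\rm Tr}\,e^{-b(H_0[\xi]-v(b)W)}.$$
Then $\psi(0)=-2\ln2$ and $\psi'=e-2vw+v^2\tau'w$. Apply (9) with $j'=0$. Lemma 1 gives $|j|_*^2\le v^2(w+C\eta)$, and $v^2\tau'\le2v$. Therefore
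$$\psi'(b)\ge I(b)-C\eta\,v(b).$$

The required integrals are
$$\int_0^\beta v\,db\le\frac{\beta v_+}2\ln\Big(1+\frac1\eta\Big),\qquad\int_0^\beta g(E^2)\,db=2\ln\cosh\frac{\beta E}2,\qquad\int_0^\beta g'(E^2)\Delta^2\,db=\frac{\beta\Delta^2}{v_+}.$$
By (2), $T\psi(\beta)\ge\Phi(T,v_+)-Cv_1\eta\ln(1/\eta)$. Since $|\partial_v\Phi|\le1/4$, we may replace $v_+$ by $v_1$. ∎

## 3. Finite temperature

For an upper bound on $F$, use the quasi-free BCS state with distributions $n_k,\kappa_k$, whose entropy per site is $S_{FC}$. By Wick's theorem, each $B_r(X)$ and $P_r(X)$ has variance $O(R^{-d})$ in it. In this state, therefore, $u=O(\eta)$ and $w=\|\Pi\kappa\|^2+O(\eta)$, so $F\le F_{FC}+C\lambda$. By (5), the exact state satisfies
$$e-V_2w+u-TS\le\Phi(T,V_2)+C\lambda.\tag{10}$$

Next use the exact state as a trial state in Lemma 2. For $0\le v\le2$ and any $T'>0$,
$$e-vw-T'S\ge\Phi(T',v)-C\lambda.\tag{11}$$
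Taking $v=\max(V_2,0)$ and $T'=T$ gives $F\ge F_{FC}-C\lambda$. Subtracting (11) from (10), we find
$$u+(v-V_2)w+(T'-T)S\le\Phi(T,V_2)-\Phi(T',v)+C\lambda.\tag{12}$$
The same choice of $v$ and $T'$ shows that $u\le C\lambda$, and that $|V_2|w\le C\lambda$ if $V_2<0$.

Since $\|\Pi(n^{\rm ex}-n)\|^2=\sum_r|\langle B_r\rangle-\hat n(r)|^2\le u$, the bound on the occupation numbers follows. Moreover, (5) and Lemma 1 give
$$j=-V_2[a_0,W]+j',\qquad j'=[a_0,U]+a[\Pi n-n],\qquad|j'|_*\le C\sqrt\lambda.\tag{13}$$
Hence $\|M-\xi\|\le C\sqrt\lambda$.

For $S$ and $w$ we use Griffiths' convexity argument [15]. It requires $s$ and $\kappa^2$ to be Lipschitz in $\ln T$ and $\ln v$, uniformly in $x$. To check this, put $y=(2E_0/v)^2$. The gap equation reads
$$\frac v{4T}=G(y)=\frac{{\rm artanh}\sqrt y}{\sqrt y}=\sum_{i\ge0}\frac{y^i}{2i+1}.$$
The series gives $3G'\ge(1-y)^{-1}$, and $(1-y)^{-1}\ge G^2\ge1$. In the paired region $\kappa^2=y/4-x^2/v^2$ and $ds/dy=-G$, while $dy/d\ln(v/T)=G/G'$. All the logarithmic derivatives are therefore bounded there. Outside this region $\kappa=0$, and $s$ is a function of $x/T$ with bounded derivative in $\ln T$.

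Now choose $T'=T(1\pm\sqrt\lambda)$ and $v=\max(V_2,0)$ in (12). This yields $T|S-S_{FC}|\le C\sqrt\lambda$. For $V_2>0$, the choice $T'=T$ and $v=V_2(1\pm\sqrt\lambda)$ yields $V_2|w-\|\kappa\|^2|\le C\sqrt\lambda$. Part (i) is proved.

**a. The case $T<T_c$.** Apply (9) to $H$, with $b=\beta$, $v=V_2$ and $E_0=E_0(T,V_2)$. Put $e_0=2\int\xi_kn_k\,dk$ and $w_0=\|\kappa\|^2$. The gap equation gives
$$e_0-2V_2w_0-I(\beta)+g'(E_0^2)V_2^2w_0=0,\qquad g'(E_0^2)\le2/V_2.$$
By (10), (11) and part (i), $|e-e_0|\le C\sqrt\lambda$. By (13), Lemma 1 and part (i), $|j|_*^2\le V_2^2w_0+C\sqrt\lambda$. Hence
$$\langle\!\langle D\rangle\!\rangle\le C\sqrt\lambda/V_2.\tag{14}$$

To bound $D$ from below, insert the series (7) into (8):
$$D=4T\sum_i\omega_i^2\left[\frac{(\omega^2-E^2)^2}{(\omega^2+\omega_i^2)(E^2+\omega_i^2)^2}+\Big(\frac1{(E_0^2+\omega_i^2)^2}-\frac1{(E^2+\omega_i^2)^2}\Big)(\omega-\xi_k)^2\right].$$
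We have $(|\omega|+E)^2/(\omega^2+\omega_i^2)\ge\min(1,E_0^2/\omega_i^2)$. The second term is present only if $E=|\xi_k|$, and then $|\omega-\xi_k|\ge\big||\omega|-E\big|$. Consequently
$$D\ge(|\omega|-E)^2\;4T\sum_i\frac{\min(\omega_i^2,E_0^2)}{(E_0^2+\omega_i^2)^2}.$$

The coefficient of $(|\omega|-E)^2$, multiplied by $E_0$, is a positive continuous function of $T/E_0$. As a Riemann sum, it has a positive limit at $T=0$. For $T\le tT_c$ the ratio $T/E_0$ is bounded in terms of $t$, and $E_0\le V_2/2$. Thus $D\ge c_t(|\omega|-E)^2/V_2$, and (14) proves (ii).

The spectral weight therefore collects at $\pm E_k$. Since $M_k\to\xi_k$ in mean square, the two peaks carry the BCS weights $\frac12(1\pm\xi_k/E_k)$.

**b. The case $T>T_c$.** By (13) and Lemma 1, $\Gamma^2\le C\lambda+2V_2^2w$. For $V_2\le0$, part (i) finishes the proof. For $V_2>0$ take $T'=T$ and $v=\min(4T,2)$ in (12). Both values of $\Phi$ are then those of the ideal gas, so $(v-V_2)w\le C\lambda$. This gives $V_2^2w\le C\lambda/(1-T_c/T)$ and completes the proof of Theorem 1. ∎

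At fixed $T>T_c$ the rate (4) can be improved. By the implicit function theorem, $n_k$ is real analytic in $k$, so $\delta$ decays exponentially in $\ell$. Choosing $\ell=\lceil\ln^2R\rceil$, we find
$$\Gamma\le{\rm const}\cdot(\ln R)^{2d+1/2}R^{-d/2},\tag{15}$$
with a constant independent of $R$ and $L$.

## 4. Limits of the quasiparticle picture

We now ask whether other forces could do better. Let $H=H_0[\xi^0]+H_{int}$, where $H_{int}$ is a Hermitian polynomial of degree at most four that conserves particle number, momentum and spin. Let $\xi_k$ and $n_k=f(\xi_k)$ be the normal solution of (3), with $0<T\le V_1$. Define $\Gamma$ as before, and put
$$\nu=\min_k\min(n_k,1-n_k).$$
At fixed $T$ and $\mu$, the number $\nu$ is bounded away from zero uniformly in $L$.

At a single value of $\mu$, one could imitate $\xi_k$ simply by adjusting the hopping. A condensate, however, readjusts itself when $\mu$ changes. We therefore use the same $H_{int}$ at two chemical potentials, and mark the second by primes.

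**Theorem 2.** *Suppose that the sites in each monomial of $H_{int}$ lie within distance $r_s$ of each other in the maximum norm. Put $N=2(2r_s+1)^d$ and $J=\|[a_0,H_{int}]\|$. Then*
$$\max(\Gamma,\Gamma')\ge\frac{\nu T}{8\sqrt N}\,\frac{V_1}{J+V_1}\,\Big|\int(n_k-n'_k)\,dk\Big|.$$

The integral is nonzero for $\mu\ne\mu'$. For the model leading to (15), $J\le CmV_1$ grows only as a power of $\ln R$. The exponent $d/2$ is therefore optimal.

The second result concerns the forces used in [2,3]. Let $N_x$ and $\boldsymbol\sigma_x$ be the number and Pauli spin operators at the site $x$.

**Theorem 3.** *Let*
$$H_{int}=\tfrac12\sum_{x\ne y}\big[U_0(x-y)N_xN_y+U_s(x-y)\,\boldsymbol\sigma_x\!\cdot\!\boldsymbol\sigma_y\big]+\sum_x\big(U_1N_x^2-\mu_1N_x\big),$$
*with real even potentials of any range and strength, and any real $U_1,\mu_1$. Then*
$$\Gamma\ge\frac{\nu T}{40}\max_{y\ne0}|\hat n(y)|.$$

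The right side is positive whenever $\varepsilon^0$ is not constant. The free parameter $\mu_1$ allows the Hartree shift to be subtracted, as is done in [3].

Both proofs use the fact that a small width makes the Gibbs state nearly quasi-free. We write $\|\cdot\|_2$ for the Hilbert-Schmidt norm and use Greek indices for site and spin together. Now
$$j=[a_0,H_{int}]-V_1a[n],\qquad\|j\rho^{1/2}\|_2,\ \|j^\dagger\rho^{1/2}\|_2\le\Gamma.$$

**Lemma 3.** *(a) For $c=a_\alpha$ or $a_\alpha^\dagger$ one has $c\rho^{1/2}=\rho^{1/2}\tilde c+\chi$, with $\|\tilde c\|\le\nu^{-1/2}$ and $\|\chi\|_2\le\beta\Gamma/(4\sqrt\nu)$.*

*(b) Let $\gamma$ be the one-particle matrix with symbol $n_k$, and let $d_\alpha=\sum_{\alpha'}\gamma_{\alpha\alpha'}a_{\alpha'}$. For any odd $Y$,*
$$|\langle a_\alpha^\dagger Y\rangle-\langle\{d_\alpha^\dagger,Y\}\rangle|\le\beta\Gamma|Y|_*/4.$$

*Proof.* Write $f=\sin^2\theta$ with $0<\theta<\pi/2$, so that $|\theta'|\le\beta/4$. In the eigenbasis of $H$,
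$$\|a_k\rho^{1/2}-\tan\theta(\xi_k)\,\rho^{1/2}a_k\|_2^2=\int\frac{\sin^2(\theta(\omega)-\theta(\xi_k))}{1-n_k}\,A_k(d\omega).$$
Different momenta are orthogonal, so summation over $k$ proves (a) for $a_\alpha$. For $a^\dagger_\alpha$, replace $\tan$ by $\cot$ and $1-n_k$ by $n_k$. Part (b) follows from (6) and $|f'|\le\beta/4$. ∎

*Proof of Theorem 2.* The local field $Z=\{[a_0,H_{int}],a_0^\dagger\}$ is Hermitian and has the form
$$Z={\rm const}+\sum K_{\alpha\alpha'}a^\dagger_\alpha a_{\alpha'},$$
where $K$ acts on at most $N$ modes. We show that $Z$ must respond to a change of $\mu$, and that this forces it to fluctuate.

Since $\{j,a_0^\dagger\}=Z-V_1\int n$, we have $|\langle Z\rangle-V_1\int n|\le\Gamma$, and likewise at $\mu'$. Two one-particle density matrices differ by at most 1 in norm. Hence
$$V_1\Big|\int(n-n')\Big|\le\Gamma+\Gamma'+\sqrt N\,\|K\|_2.\tag{16}$$

Put $\tilde Z=Z-\langle Z\rangle$ and $\sigma^2=\langle\tilde Z^2\rangle$. By Lemma 3(a) and $\|j\|\le J+V_1$,
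$$\sigma\le\|\{j,a_0^\dagger\}\rho^{1/2}\|_2\le\Gamma+\frac\Gamma{\sqrt\nu}+\frac{\beta(J+V_1)\Gamma}{4\sqrt\nu}\le\frac{3\beta(J+V_1)\Gamma}{\sqrt\nu}.\tag{17}$$

For a lower bound on $\sigma$, let $z_\alpha=\sum_{\alpha'}K_{\alpha\alpha'}a_{\alpha'}$. Then $[Z,a_\alpha^\dagger]=z_\alpha^\dagger$ and $\sigma^2=\sum_\alpha\langle a^\dagger_\alpha z_\alpha\tilde Z\rangle$. Apply Lemma 3(b) with $Y=z_\alpha\tilde Z$. Since $\langle\tilde Z\rangle=0$ and $\gamma\ge\nu$, the main terms satisfy
$$\sum_\alpha\langle\{d_\alpha^\dagger,z_\alpha\tilde Z\}\rangle=\sum_{\alpha\alpha'}\gamma_{\alpha\alpha'}\langle z_\alpha z^\dagger_{\alpha'}\rangle\ge\nu\sum_\alpha\langle z_\alpha z_\alpha^\dagger\rangle.$$
Commuting $\tilde Z$ past $z_\alpha^\dagger$ gives $|z_\alpha\tilde Z|_*\le\|z_\alpha\|(2\sigma+\|K\|_2)$, and $\sum_\alpha\|z_\alpha\|\le\sqrt N\|K\|_2$. Thus
$$\sigma^2\ge\nu\sum_\alpha\langle z_\alpha z_\alpha^\dagger\rangle-\tfrac14\beta\Gamma\sqrt N\,\|K\|_2\,(2\sigma+\|K\|_2).$$
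Exchanging particles and holes gives the same inequality with $z_\alpha^\dagger z_\alpha$. We add the two and use $\sum_\alpha\{z_\alpha,z^\dagger_\alpha\}=\|K\|_2^2$.

If $\Gamma>\nu T/(2\sqrt N)$, the theorem already holds. Otherwise the sum gives
$$2\sigma^2+\tfrac12\nu\sigma\|K\|_2\ge\tfrac34\nu\|K\|_2^2,$$
which implies $\sigma\ge\frac12\sqrt\nu\,\|K\|_2$. By (17), $\|K\|_2\le6\beta(J+V_1)\Gamma/\nu$. Substitution into (16) finishes the proof. ∎

*Proof of Theorem 3.* We may assume $\Gamma\le\nu T/8$. Up to terms supported at the origin,
$$[a_0,H_{int}]=\sum_{y\ne0}\Big[\big(U_0(y)N_y+U_s(y)\sigma^z_y\big)a_{0\uparrow}+2U_s(y)\,a^\dagger_{y\downarrow}a_{y\uparrow}a_{0\downarrow}\Big].$$
Let $U_*=\max_{y\ne0}(|U_0(y)|+|U_s(y)|)$. The anticommutator of this operator with any $a$ or $a^\dagger$ at $y\ne0$ has norm at most $3U_*$. Since $|(a_y,j)|\le\Gamma$,
$$V_1\max_{y\ne0}|\hat n(y)|\le\Gamma+3U_*.\tag{18}$$

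Choose $c=a_{y\uparrow}$ or $a_{y\downarrow}$ so that the corresponding combination $U_0(y)\pm U_s(y)$ has modulus $U_*$. Then
$$\pm U_*a_0=[\{j,c^\dagger\},c]=jc^\dagger c+c^\dagger jc-cjc^\dagger-cc^\dagger j.$$
Multiply on the right by $\rho^{1/2}$, and take the Hilbert-Schmidt product with $\rho^{1/2}a_0$. The left side has modulus
$$U_*\big\langle\!\big\langle\sqrt{f(1-f)}\,\big\rangle\!\big\rangle\ge U_*\big(\sqrt{\nu/2}-\beta\Gamma/4\big).$$

On the right side, the first and last terms are each at most $\Gamma$. The second is the product of $c\rho^{1/2}a_0$ with $jc\rho^{1/2}$. Apply Lemma 3(a) to the first factor, and use $\|jc\rho^{1/2}\|_2\le\Gamma+3U_*+V_1$. This bounds the term by
$$\frac\Gamma{\sqrt\nu}+\frac{\beta\Gamma(\Gamma+3U_*+V_1)}{4\sqrt\nu}.$$
The third term obeys the same bound.

Collecting terms and using $\Gamma\le\nu T/8$ and $T\le V_1$, we get $0.4\sqrt\nu\,U_*\le5\beta V_1\Gamma/\sqrt\nu$. Hence $U_*\le13\beta V_1\Gamma/\nu$, and (18) gives the result. ∎

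## 5. Discussion and Conclusion

Theorem 1 shows that collisions need not wash out a Fermion condensate. In the normal state the Green function $G_k(t)=-i\int e^{-i\omega t}A_k(d\omega)$ obeys
$$\int\big|\,iG_k(t)-e^{-i\xi_kt}\big|^2dk\le\Gamma^2t^2 .$$
Take $T\ge2T_c$ and $V_1\sqrt\lambda\ll T\ll V_1$, a window which widens without limit as $R$ grows. There $\Gamma\ll T$, and almost all the spectral weight follows the dispersion $T\ln[(1-n_k)/n_k]$. The effective mass proportional to $1/T$, the peak in the density of states and the large entropy found in [3] are then properties of the exact Gibbs state. The width is small compared with $T$, whereas the estimate in [3] was proportional to $T$.

For attractive $V_2$, the flat Bogoliubov spectrum and its disappearance at $T_c=V_2/4$ are also recovered as $R\to\infty$. Two other conclusions of [3] need correction:

- **Repulsive pairing.** For $V_2<0$, Theorem 1(i) shows that $w\to0$ even in the ground state. This model therefore does not support the pairing proposed in [3,8]. The argument in [3] compared the BCS state with a Fermi step, but an unpaired state with the same smooth $n_k$ has lower energy than either.
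- **Local potentials.** By Theorem 3, lengthening the range of a local potential does not make the Hartree-Fock quasiparticles exact. A force that depends on momentum explicitly, as in (1), does.

The results have definite limits. The Hamiltonian (1) is a lattice model constructed for the purpose, and is not derived from a material. At fixed $R$, the bounds do not resolve energies below the stated widths. They therefore establish neither a strict gap nor pair order beyond distances of order $R$, and they leave open which phase removes the entropy at the lowest temperatures. Finally, $\Gamma$ includes incoherent weight, so Theorems 2 and 3 do not exclude narrower peaks of reduced residue.

## References

1) Khodel V.A., Shaginyan V.R., JETP Lett. **51**, 553 (1990).

2) Nozières P., J. Phys. I France **2**, 443 (1992).

3) Dukelsky J., Khodel V.A., Schuck P., Shaginyan V.R., Z. Phys. B **102**, 245 (1997); cond-mat/9603060.

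4) Lidsky D., Shiraishi J., Hatsugai Y., Kohmoto M., cond-mat/9705068.

5) Heinrich J., Rückriegel A., Kopietz P., arXiv:2605.21277.

6) Yudin D. et al., Phys. Rev. Lett. **112**, 070403 (2014).

7) Patel A.A., Sachdev S., Phys. Rev. Lett. **123**, 066601 (2019); Volovik G.E., arXiv:1907.11515.

8) Shaginyan V.R., Msezane A.Z., Artamonov S.A., arXiv:2608.10231.

9) Lebowitz J.L., Penrose O., J. Math. Phys. **7**, 98 (1966); Lieb E.H., J. Math. Phys. **7**, 1016 (1966).

10) Bogolyubov N.N. Jr., *A Method for Studying Model Hamiltonians*, Pergamon (1972); Hainzl C., Panza R., arXiv:2609.04060.

11) Bru J.-B., de Siqueira Pedra W., Rodrigues Alves K., arXiv:2203.01021.

12) Galitskii V.M., Migdal A.B., Sov. Phys. JETP **7**, 96 (1958).

13) Dyson F.J., Lieb E.H., Simon B., J. Stat. Phys. **18**, 335 (1978).

14) Guerra F., Fields Inst. Commun. **30**, 161 (2001).

15) Griffiths R.B., J. Math. Phys. **5**, 1215 (1964).
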